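\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\per}{\opname{per}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\len}{\opname{len}}
\newcommand{\fmod}{\opname{mod}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\cv}{{\mathcal V}}
\newcommand{\mr}{\mathfrak{r}}

\begin{document}

\title{The triangulated orbit categories of the suspension functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite-dimensional dg algebra over a perfect field which is non-positive or positive. We prove that $\per(A)/\Sigma^n$ admits a triangle structure if and only if each block of $\per(A)$ is hereditary or a graded tube. The categories generated by a $w$-spherical object, $w\neq1$, are graded tubes of rank one. For a finite-dimensional algebra $A$ over any field, we prove that $\cd^b(\fmod A)/\Sigma^n$ admits a triangle structure if and only if $A$ is piecewise hereditary. This settles a conjecture of Stai.\\
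MSC classification 2020: 18G80, 16E35, 16E45, 16G10.
\end{abstract}
\maketitle

\section{Introduction}

The Ringel--Hall Lie algebras of Peng--Xiao~\cite{PX} are built from $2$-periodic triangulated categories, and the basic examples are orbit categories $\ct/\Sigma^2$. An orbit category of a triangulated category need not be triangulated, however. Keller~\cite{Ke05} proved that $\ct/\Sigma^n$ is triangulated if $\ct$ is \emph{hereditary}, that is, triangle equivalent to the bounded derived category of a hereditary abelian category. Fu--Yang~\cite[Theorem 1.1]{FY} proved the same for the algebraic triangulated category $\cs_w$ generated by a $w$-spherical object, which is hereditary only for $w=1$.

In the other direction, Stai~\cite{St1} conjectured that for an algebra $A$ of finite global dimension, $\cd^b(\fmod A)/\Sigma^n$ coincides with its triangulated hull only if $A$ is \emph{piecewise hereditary}, that is, $\cd^b(\fmod A)$ is hereditary. He confirmed this for algebras whose quiver has an oriented cycle~\cite{St1}, and for stably hereditary and gentle one-cycle algebras~\cite{St2}. He also showed that the answer is independent of $n$. The hull has since been described in greater generality in~\cite{Liu} and~\cite{Win}.

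We will show that the examples of Fu--Yang belong to a larger family, and that this family and Keller's are the only ones. Let $\Delta$ be a finite-dimensional division algebra over a field $k$, let $\theta$ be a $k$-automorphism of $\Delta$, and let $r\geq1$ and $d\neq0$ be integers. Grade the skew polynomial ring $\Delta[z;\theta]$ by $\deg z=d$ and put
\begin{equation}\label{e:gamma}
\Gamma=\{(x_{ij})\in M_r(\Delta[z;\theta])\mid x_{ij}\in(z)\text{ for }i<j\},
\end{equation}
with zero differential. We call the category $\cd_{fd}(\Gamma)$ of dg modules with finite-dimensional total cohomology a \emph{graded tube} of rank $r$. For $k$ algebraically closed, $\Gamma$ is the path algebra of an oriented cycle with $r$ vertices and total degree $d$. Taking $\Delta=k$, $r=1$ and $d=1-w$ gives $\cs_w$, see~\cite{KYZ}.

We consider finite-dimensional dg algebras $A$ of one of two kinds:
\begin{itemize}
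\item[(N)] $A^i=0$ for $i>0$;
\item[(P)] $A^i=0$ for $i<0$, $A^0$ is semisimple, and the differential vanishes on $A^0$.
\end{itemize}
They include all finite-dimensional algebras. They also include $k[s]/(s^2)$ with $s$ of any degree $w$, whose perfect derived category is $\cs_w$. A nonzero triangulated category is \emph{connected} if it is not a product of two nonzero triangulated subcategories.

\begin{theorem}\label{t:main}
Let $k$ be perfect, let $A$ be of kind {\rm(N)} or {\rm(P)}, and assume that $\ct=\per(A)$ is connected. The following are equivalent.
\begin{itemize}
\item[(a)] For some $n\geq1$, the additive category $\ct/\Sigma^n$ admits a triangle structure.
\item[(b)] For every $n\geq1$, the category $\ct/\Sigma^n$ admits a canonical triangle structure.
\item[(c)] $\ct$ is hereditary or triangle equivalent to a graded tube.
\end{itemize}
\end{theorem}

In (a), no compatibility with the projection functor is required. For graded tubes we obtain a canonical triangle structure on every Hom-finite orbit category by an auto-equivalence with a dg lift (Proposition~\ref{p:tube}). This contains the first assertion of~\cite[Theorem 1.1 (b)]{FY}. We also prove Stai's conjecture, without its hypothesis on the global dimension.

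\begin{theorem}\label{t:stai}
Let $A$ be a finite-dimensional algebra over any field, and let $n\geq1$. Then $\cd^b(\fmod A)/\Sigma^n$ admits a triangle structure if and only if $A$ is piecewise hereditary.
\end{theorem}

For $n=2$, these theorems say to which of these orbit categories the construction of Peng--Xiao applies. We do not compute the resulting Lie algebras. Nor do we treat the analogous conjecture of Amiot--Oppermann~\cite{AO} on cluster categories.

Section~\ref{s:prelim} collects the tools. In Section~\ref{s:triangle} we treat graded tubes and derive a necessary condition for an orbit category to be triangulated. In Section~\ref{s:periodic} we show that a non-hereditary $\ct$ always gives rise to an indecomposable periodic dg module. This develops the idea, due to Happel--Zacharia~\cite{HZ}, of producing long indecomposable complexes by shortening paths. Section~\ref{s:acyclic} shows that the necessary condition forces this module to be acyclic, and proves Theorem~\ref{t:stai}. In Section~\ref{s:char} we recover $\Gamma$ from the module and prove Theorem~\ref{t:main}.

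\section{Preliminaries}\label{s:prelim}

The field $k$ is arbitrary unless stated otherwise. We write $X\mid Y$ if $X$ is isomorphic to a direct summand of $Y$. For dg algebras and their derived categories we refer to~\cite{Ke94}.

\subsection{Orbit categories}
Let $A$ be a dg algebra and $F$ an auto-equivalence of $\ct=\per(A)$ with a dg lift. The morphism spaces of $\ct/F$ are $\bigoplus_p\Hom(X,F^pY)$. Put $\tilde X=\bigoplus_pF^pX\in\cd(A)$. A morphism $u:X\to Y$ of $\ct/F$ and its translates define a morphism $\tilde u:\tilde X\to\tilde Y$.

Let $\mathcal B$ be the dg orbit category of~\cite{Ke05}. We say that $\ct/F$ \emph{admits a canonical triangle structure} if it is closed under cones in $\cd\mathcal B$. The projection is then a triangle functor. By~\cite[Theorem 9.9]{Ke05}, the orbit category by $\Sigma^n$ of a small Hom-finite hereditary triangulated category is triangulated. The next lemma isolates the method of~\cite{Ke05}, which is also used in~\cite{FY}.

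\begin{lemma}\label{l:keller}
Assume that $\ct/F$ is Hom-finite, and that for each morphism $u$ of $\ct/F$ the cone of $\tilde u$ is isomorphic to $\tilde Z$ for some $Z\in\ct$. Then $\ct/F$ admits a canonical triangle structure.
\end{lemma}
\begin{proof}
Induction $\pi_*:\cd(A)\to\cd\mathcal B$ has a conservative right adjoint $\pi_\rho$ with $\pi_\rho\pi_*X=\tilde X$. The cone $Q$ of $u$ in $\cd\mathcal B$ satisfies $\pi_\rho Q\cong\tilde Z$. By Hom-finiteness, $F$ acts freely on isoclasses of indecomposables. So we may assume that different $F^pZ$ have no common summand.

The inclusion $Z\to\pi_\rho Q$ is adjoint to a morphism $g:\pi_*Z\to Q$, and $\pi_\rho g$ is a split monomorphism on each $F^pZ$. Hence the diagonal entries of $\pi_\rho g:\tilde Z\to\tilde Z$ are invertible, while the other entries are radical. The radical morphisms between the $F^pZ$ form a nilpotent ideal, as $\End_{\ct/F}(Z)$ is finite-dimensional. So $g$ is invertible.
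\end{proof}

\subsection{Hereditary triangulated categories}
A \emph{path} is a sequence of indecomposables $X_0,\dots,X_m$ such that, for each $i$, either $\Hom(X_i,X_{i+1})\neq0$ or $X_{i+1}=\Sigma X_i$.

\begin{theorem}[{Chen--Ringel \cite[Sections 3 and 5]{CR}}]\label{t:cr}
In a connected algebraic Krull--Schmidt triangulated category which is not hereditary, there is a path from any indecomposable to any other.
\end{theorem}

\subsection{Minimal dg modules}\label{ss:minimal}
From now on $A$ is of kind (N) or (P) and $\ct=\per(A)$. Let $\mr$ be the nilpotent ideal $\operatorname{rad}A^0\oplus\bigoplus_{i\neq0}A^i$. After discarding contractible summands $eA$, which does not change $\cd(A)$, we may assume that the differential of $A$ takes values in $\mr$.

A dg module $X$ is \emph{minimal} if its differential takes values in $X\mr$ and, as a graded module, $X=\bigoplus_{i\in\Z}V_i\otimes_{A^0}A$. Here $V_i$ is a finitely generated projective $A^0$-module in degree $i$. We call $V_i\otimes_{A^0}A$ the \emph{layer} of degree $i$. Its \emph{position} is $i$ in case (N) and $-i$ in case (P). Except in Section~\ref{ss:join}, layers are indexed by position, increasing from left to right.

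For degree reasons, differentials and morphisms of minimal modules have no components from a layer to one further left. So, for an interval $I$, keeping only the layers in $I$ defines an additive functor $\sigma_I$ on minimal modules and their strict morphisms. The module $\sigma_{>i}X$ is a submodule of $X$ with quotient $\sigma_{\leq i}X$. For an ordinary algebra these are the brutal truncations of minimal complexes of projectives. In case (P) we add to the definition of minimality that the layer of degree $i$ has a finite filtration with subquotients $\Sigma^{-i}eA$, $e$ a primitive idempotent, as in~\cite{Sch}.

The cone of a morphism $f$ of minimal modules is the sum of a minimal and a contractible module, by cancellation of the invertible entries of its differential. In case (P), the new layers are extensions of kernels and cokernels of the maps induced by $f$ on layers, so they inherit the filtrations. Thus the minimal modules form a triangulated subcategory $\ch$ of the homotopy category. We always represent its objects by minimal modules.

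Let $\ch^-$ and $\ch^+$ consist of the objects whose support, the set of positions of nonzero layers, is bounded on the right and on the left, respectively. The objects of $\ch^-$ are homotopically projective, and the \emph{bounded} objects form $\ch^-\cap\ch^+=\ct$. A module $X$ is \emph{periodic} if $\Sigma^NX\cong X$ for some $N>0$.

Let $\Phi^iX$ be the component of $X/X\mr$ in position $i$. The $\Phi^i$ are the components of the homological functor $H^*(-\otimes_AA/\mr)$ on $\ch$. A morphism inverted by $\Phi^i$ for all $i\in I$ is inverted by $\sigma_I$. We then say that it \emph{identifies} its source and target on $I$.

A minimal module is finite-dimensional in each degree. It is therefore a direct sum of indecomposables with local endomorphism rings~\cite[Theorem 1.1]{BCB}, uniquely so by Azumaya's theorem. Null-homotopic maps form a nilpotent ideal, so this is also its decomposition in $\ch$, and idempotents split in $\ch$.

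For $X\in\ct$, the \emph{size} $|X|=\sum_i\dim\Phi^iX$ is additive on sums and subadditive on triangles. The \emph{length} $\len X$ is the cardinality of the smallest interval containing the support. Fix $c\geq2$ with $A^i=0$ for $|i|\geq c-1$. Then $A$-linear maps of degree between $-2$ and $2$ have no components between layers at distance greater than $c$. In particular, consecutive nonzero layers of an indecomposable are at distance at most $c$. This has two consequences.
\begin{itemize}
\item[$\cdot$] The maximal length $\ell(s)$ of an indecomposable of size at most $s$ satisfies $\ell(s)\leq cs$.
\item[$\cdot$] A periodic module has only finitely many unbounded indecomposable summands. Hence each of them is periodic.
\end{itemize}
For $a\leq b$, we say that $X$ \emph{spans} $[a,b]$ if some indecomposable summand has nonzero layers both in a position $\leq a$ and in a position $\geq b$. This fails exactly when $X=X'\oplus X''$ with $X'$ supported in positions $<b$ and $X''$ in positions $>a$.

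\begin{lemma}\label{l:local}
Let $X$ and $Y$ be minimal.
\begin{itemize}
\item[(a)] If $I\supseteq[a-c,b+c]$, then $X$ spans $[a,b]$ if and only if $\sigma_IX$ does.
\item[(b)] Let $J$ and $J+N$ be disjoint finite intervals with more than $c$ elements, and let $J'$ be their convex hull. If $\sigma_{J+N}X$ is isomorphic to the translate of $\sigma_JX$ by $N$, then there is a minimal $M=\Sigma^NM$ with $\sigma_{J'}M\cong\sigma_{J'}X$.
\item[(c)] For each finite interval $I$ there is a finite interval $I'\supseteq I$ such that every strict morphism $\sigma_{I'}X\to\sigma_{I'}Y$ agrees on $I$ with a strict morphism $X\to Y$.
\end{itemize}
\end{lemma}
\begin{proof}
An isomorphism $\sigma_IX\cong X_0$ can be made an equality: extend it by the identity on the other layers and transport the differential.

(a) A decomposition $X'\oplus X''$ as above restricts from $X$ to $\sigma_IX$. Conversely, given one of $\sigma_IX$, add the layers left of $I$ to $X'$ and those right of $I$ to $X''$. By the choice of $c$, the differential preserves both parts.

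(b) Make the isomorphism an equality, and repeat the layers and the entries of the differential periodically. An entry of the square of the differential involves only the layers between its source and target, and vanishes if these are at distance greater than $c$. The remaining entries can be computed in a translate of $J'$, so they vanish too.

(c) The strict morphisms $X\to Y$ form the inverse limit of the finite-dimensional spaces of strict morphisms $\sigma_IX\to\sigma_IY$. Apply the Mittag-Leffler property.
\end{proof}

\subsection{Decomposable cones}
The following lemma refines an observation in~\cite{HZ}: a nonzero non-invertible morphism $X\to Y$ between indecomposables has an indecomposable cone if $\Hom(Y,\Sigma X)=0$.

\begin{lemma}\label{l:exchange}
In a Krull--Schmidt triangulated category, let
\[X\xrightarrow{f}Y\xrightarrow{(u_1,u_2)^t}C_1\oplus C_2\xrightarrow{(v_1,v_2)}\Sigma X\]
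be a triangle with $X,Y$ indecomposable and $f,C_1,C_2$ nonzero. Let $D_i$ be the fibre of $u_i$. Then $D_i\neq0$, and there are triangles
\[X\to D_i\to C_{3-i}\xrightarrow{v_{3-i}}\Sigma X,\qquad X\to D_1\oplus D_2\to Y\xrightarrow{v_1u_1}\Sigma X\]
with $v_1u_1\neq0$. For each nonzero summand $D$ of $D_1\oplus D_2$, the components $X\to D$ and $D\to Y$ in the last triangle are nonzero.
\end{lemma}
\begin{proof}
The octahedral axiom gives the first triangles. It also shows that $f$ factors through $D_i$, so that $D_i\neq0$, and that $D_2\to C_1$ factors through $u_1$. A second application exhibits the fibre of $v_1u_1$ as an extension of $D_2$ by $D_1$ with connecting morphism $D_2\to C_1\to\Sigma D_1$. This morphism is zero, which gives the last triangle.

If $u_i=0$, then $v_i$ is a split monomorphism, hence invertible, and $f=0$. So $u_1,u_2\neq0$. If $v_1u_1=0$, then $(u_1,0)^t=(u_1,u_2)^ta$ for some $a\in\End(Y)$. This is impossible, since $a$ or $1-a$ is invertible.

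Finally, if $X\to D$ vanishes, then $D\to Y$ is a split monomorphism, hence invertible, and $v_1u_1=0$. The case of $D\to Y$ is dual.
\end{proof}

\section{The triangle structure}\label{s:triangle}

\subsection{Graded tubes}
The algebra $\Gamma$ of~\eqref{e:gamma} is the tensor algebra over $\Delta^r$ of the bimodule generated by the matrices $E_{i+1,i}$ and $zE_{1r}$. So it is graded hereditary, and each dg module is isomorphic in $\cd(\Gamma)$ to its cohomology (see~\cite[Section 3]{KYZ}). Let $\mathfrak a$ be the ideal generated by this bimodule. As $d\neq0$, it acts nilpotently on finite-dimensional graded modules. Hence $\cd_{fd}(\Gamma)$ is generated by the $r$ simple modules, which are cones of morphisms between shifts of indecomposable projectives. Each $\Gamma/\mathfrak a^m$ is a Nakayama algebra, so its graded modules are direct sums of uniserial ones.

\begin{proposition}\label{p:tube}
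Let $F$ be an auto-equivalence of $\cd_{fd}(\Gamma)$ with a dg lift such that $\cd_{fd}(\Gamma)/F$ is Hom-finite, for example $F=\Sigma^n$ with $n\geq1$. Then $\cd_{fd}(\Gamma)/F$ admits a canonical triangle structure.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{l:keller} to the dg endomorphism algebra of the sum of the simple modules. These are compact in $\cd(\Gamma)$, so the cone $Q$ of $\tilde u:\tilde X\to\tilde Y$ may be computed there.

A uniserial module of length greater than $rm$ has more than $m$ linearly independent homogeneous endomorphisms. Since $F$ preserves graded endomorphism algebras, one power $\mathfrak a^m$ kills $H^*\tilde X$ and $H^*\tilde Y$. Then $\mathfrak a^{2m}$ kills $H^*Q$. So $Q$ is a sum of uniserial modules lying in finitely many $\Sigma$-orbits. Their multiplicities are finite by Hom-finiteness, and $F$-invariant because $FQ\cong Q$.

Each indecomposable summand $U$ therefore satisfies $F^qU\cong\Sigma^jU$ for some $q>0$, and $j\neq0$ by Hom-finiteness. Hence the summands lie in finitely many $F$-orbits, and $Q$ has the required form.
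\end{proof}

\subsection{A necessary condition}
We return to $\ct=\per(A)$ and consider the condition
\begin{itemize}
\item[$(\mathrm B_n)$] For each morphism $u$ of $\ct/\Sigma^n$, all indecomposable summands of the cone of $\tilde u$ in $\ch$ are bounded.
\end{itemize}

\begin{lemma}\label{l:necessary}
Let $\cd$ be a triangulated subcategory with $\ct\subseteq\cd\subseteq\cd_{fd}(A)$. If $\cd/\Sigma^n$ admits a triangle structure, then $(\mathrm B_n)$ holds.
\end{lemma}
\begin{proof}
Let $u:X\to Y$ be given, and let $Z$ be the cone of $\tilde u$. It is periodic and homotopically projective. Let $v:Y\to Y'$ follow $u$ in a triangle of $\cd/\Sigma^n$. Then $\tilde v\tilde u=0$, and $\tilde X\to\tilde Y\to\tilde Y'$ becomes exact under $\Hom(W,-)$ for all $W\in\ct$. So $\tilde v$ factors through $Z$, and the resulting morphism $Z\to\tilde Y'\oplus\Sigma\tilde X$ is injective under every such $\Hom(W,-)$. In other words, it is a pure monomorphism of $\cd(A)$.

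All $\Hom(W,Z)$ are finite-dimensional, so $Z$ is endofinite. Endofinite objects are pure-injective~\cite{KR}. Hence $Z$ is a summand of $\bigoplus_p\Sigma^{np}(Y'\oplus\Sigma X)$.

Let $M$ be an indecomposable summand of $Z$, and let $e_p\in\End(M)$ be induced by the $p$-th projection. Choose $i$ with $H^iM\neq0$. A finite sum of the $e_p$ acts on $H^iM$ as the identity. Since $\End(M)$ is local, some $e_p$ is invertible. Thus $H^*M$ is finite-dimensional. So $M$ is not periodic, and hence is bounded.
\end{proof}

\section{Periodic modules}\label{s:periodic}

In this section $\ct$ is connected and not hereditary.

\subsection{Joining two indecomposables}\label{ss:join}
In this subsection layers are indexed by degree. The statement of Proposition~\ref{p:join} is invariant under reversing the order, so it holds for positions as well.

\begin{lemma}\label{l:merge}
Let $\cu,\cv\subseteq\ct$ be closed under extensions and summands, with $\Sigma\cu\subseteq\cu$ and $\Sigma^{-1}\cv\subseteq\cv$. Let $X\notin\cv$ and $Y\notin\cu$ be indecomposable with $\Hom(X,Y)\neq0$. Then there are $e\in\{0,1\}$ and an indecomposable $Z\notin\cu\cup\cv$ with $|Z|\leq|X|+|Y|$ such that:
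\begin{itemize}
\item[(a)] if all indecomposables outside $\cu$ of size $\leq|Y|$ are supported in degrees $>\alpha$, then $\sigma_{\leq\alpha}\Sigma^{-e}Z\mid\sigma_{\leq\alpha}X$;
\item[(b)] if all indecomposables outside $\cv$ of size $\leq|X|$ are supported in degrees $<\beta$, then $\sigma_{\geq\beta}Z\mid\sigma_{\geq\beta}Y$.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $|X|+|Y|$. Let $C$ be the cone of a nonzero morphism $X\to Y$. By the long exact sequence for $\Phi$, each summand of $C$ satisfies the size bound, (a) and (b) with $e=1$. The same holds with $e=0$ for each summand of an object $D$ in a triangle $X\to D\to Y\to\Sigma X$. So we may assume that all these indecomposable summands lie in $\cu\cup\cv$. Taking $D=X\oplus Y$ gives $X\in\cu$ and $Y\in\cv$. The closure properties now show that neither $C$ nor any $D$ lies in $\cu$ or in $\cv$.

Write $C=C_1\oplus C_2$ with $0\neq C_1\in\cu$ and $0\neq C_2\in\cv$, and apply Lemma~\ref{l:exchange}. The object $D_2\neq0$ is an extension of $C_1$ and $X$, and also of $Y$ and $\Sigma^{-1}C_2$. So it lies in $\cu\cap\cv$. Hence $D_1$ has indecomposable summands $X'\in\cu\setminus\cv$ and $Y'\in\cv\setminus\cu$, and
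\[|X'|+|Y'|<|X|+|Y|,\qquad\Hom(X',Y)\neq0\neq\Hom(X,Y').\]
If $|X'|<|X|$, apply the induction hypothesis to $(X',Y)$. Otherwise $|Y'|<|Y|$, and we apply it to $(X,Y')$. Properties (a) and (b) carry over, because $X'$ and $Y'$ satisfy them with $e=0$.
\end{proof}

\begin{proposition}\label{p:join}
There is a constant $\kappa$ with the following property. For an indecomposable $Y\in\ct$ put $\delta(Y)=\ell(|Y|+\kappa)-\len Y+\kappa$. Any two indecomposables $Y_1,Y_2\in\ct$ can be shifted so that their supports have convex hulls $[a_1,b_1]$ and $[a_2,b_2]$ with $b_1<a_2$, and so that some indecomposable $Z\in\ct$ satisfies:
\begin{itemize}
\item[(a)] $|Z|\leq|Y_1|+|Y_2|+\kappa$ and $\len Z\geq\len Y_1+\len Y_2$;
\item[(b)] the support of $Z$ meets both $(-\infty,a_1+\kappa]$ and $[b_2-\kappa,\infty)$;
\item[(c)] $\sigma_{\leq\alpha}Z\mid\sigma_{\leq\alpha}Y_1$ for $\alpha=b_1-\delta(Y_2)$, and $\sigma_{\geq\beta}Z\mid\sigma_{\geq\beta}Y_2$ for $\beta=a_2+\delta(Y_1)$.
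\end{itemize}
In particular, $\ell$ is unbounded.
\end{proposition}
\begin{proof}
Start with the hulls $[a,0]$ and $[1,b]$. Let $\mathcal P$ be the finite set of isoclasses of indecomposable summands of the $\Sigma^iA$ with $|i|\leq2$.

We first choose indecomposables $X,Y$ and nonzero morphisms $X\to P$ and $P'\to Y$ with $P,P'\in\mathcal P$. In case (P), take $X=Y_1$ and $Y=Y_2$, and use the filtrations of the layers of degree $0$ and $1$. In case (N), take $X=Y_1$ if $a=0$. If $a<0$, let $X$ be an indecomposable summand of $\sigma_{<0}Y_1$ with a nonzero layer in degree $a$. Its morphism to $\Sigma\sigma_{\geq0}Y_1$ is nonzero, as $Y_1$ is indecomposable. Dually, $Y$ is $Y_2$ if $b=1$, and otherwise an indecomposable summand of $\sigma_{>1}Y_2$ with a nonzero layer in degree $b$.

Write $U\preceq V$ if $\Hom(U,\Sigma^{-j}V)\neq0$ for some $j\geq0$. Theorem~\ref{t:cr} provides indecomposables $P=Q_1\preceq\dots\preceq Q_m=P'$. As $\mathcal P$ is finite, we may assume that $m\leq\kappa_0$, that $|Q_i|\leq\kappa_0$, and that $Q_i$ is supported in degrees $\geq-\kappa_0$, for a constant $\kappa_0$. Put
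\[Q_{m+1}=Y,\qquad\alpha_0=-\kappa_0-c-c\kappa_0,\qquad\kappa=\kappa_0^2-\alpha_0.\]
Let $\cv$ consist of the objects supported in degrees $>a$.

Put $X_1=X$. Suppose that $i\leq m$ and that $X_i\notin\cv$ is indecomposable with $\Hom(X_i,\Sigma^{-j}Q_i)\neq0$, $j\geq0$. Apply Lemma~\ref{l:merge} to this pair, with $\cu=\{U\mid U\not\preceq Q_{i+1}\}$. We obtain an indecomposable $X_{i+1}\notin\cv$ with $X_{i+1}\preceq Q_{i+1}$ and $|X_{i+1}|\leq|X_i|+\kappa_0$. An indecomposable outside $\cu$ has a nonzero layer in a degree $\geq-\kappa_0-c$. So part (a) of the lemma applies with $\alpha=\alpha_0$.

Finally, $\Hom(X_{m+1},\Sigma^{-j}Y)\neq0$ for some $j\geq0$. Apply the lemma once more, with $\cu$ the objects supported in degrees $<b+j$. We obtain an indecomposable $Z$ spanning $[a,b+j]$, of size at most $|Y_1|+|Y_2|+\kappa_0^2$. This time parts (a) and (b) apply for all
\[\alpha\leq b-\ell(|Y_2|),\qquad\beta\geq a+\ell(|Y_1|+\kappa_0^2).\]
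Combining all the steps, we find $0\leq e\leq m+1$ such that
\[\sigma_{\leq\alpha}\Sigma^{-e}Z\mid\sigma_{\leq\alpha}Y_1,\qquad\sigma_{\geq\beta}Z\mid\sigma_{\geq\beta}\Sigma^{-j}Y_2\]
for $\alpha=-\delta(Y_2)$ and $\beta=1+j+\delta(Y_1)$. The shifts $\Sigma^eY_1$ and $\Sigma^{-j}Y_2$ are as required.
\end{proof}

\subsection{Closing up}
We now join an indecomposable which is as long as possible for its size to its own translates.

\begin{proposition}\label{p:periodic}
Put $K=(c+3)\kappa$. Let $E\in\ct$ be indecomposable, let $[a,b]$ be the convex hull of its support, and let $I=[a+K,b-K]$, which may be empty. Then there is a periodic $M\in\ch$ with $\sigma_IM\mid\sigma_IE$ which has an unbounded indecomposable summand. In particular, $\ch$ contains an indecomposable periodic module.
\end{proposition}
\begin{proof}
Since $\ell(s)-(c+1)s$ tends to $-\infty$, there are arbitrarily large $s$ with
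\begin{equation}\label{e:s}
\ell(s+j)\leq\ell(s)+(c+1)j\qquad\text{for all }j\geq0.
\end{equation}
Take such an $s$, and an indecomposable $Y$ of size $\leq s$ and length $L=\ell(s)$. Then $\delta(Y)\leq K-\kappa$. Below, $O(1)$ denotes a bound which may depend on $E$ but not on $s$.

Apply Proposition~\ref{p:join} to $(Y,E)$, keeping $E$ in place, to obtain $Z_1$. By~\eqref{e:s}, $\delta(Z_1)=O(1)$. Apply it again to $(Z_1,Y)$, keeping $Z_1$ in place, to obtain $Z$. Let $Y_1,Y_2$ be the two shifts of $Y$ used, with hulls $[a_i,b_i]$. Then $b_1<a$ and $a_2>b-\kappa$, and
\[|Z|\leq2s+O(1),\qquad\sigma_IZ\mid\sigma_IZ_1\mid\sigma_IE.\]
Choose $\mu\geq K,\delta(E),\delta(Z_1)$ independent of $s$, and put $\alpha=b_1-\mu$ and $\beta=a_2+\mu$. Then $I\subseteq(\alpha,\beta)$, the module $Z$ spans $J'=[a_1+\mu,b_2-\mu]$, and
\[\sigma_{\leq\alpha}Z\mid\sigma_{\leq\alpha}Y_1,\qquad\sigma_{\geq\beta}Z\mid\sigma_{\geq\beta}Y_2.\]

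By Lemma~\ref{l:local} (a), $\sigma_{\leq\alpha}Z$ has an indecomposable summand of length at least $L-2\mu-c$. Joining it to a fixed indecomposable of length greater than $2\mu+c$ gives an indecomposable of length greater than $L$, hence of size greater than $s$. Therefore $|\sigma_{\leq\alpha}Z|\geq s-O(1)$. The same holds for $\sigma_{\geq\beta}Z$. So $|\sigma_{(\alpha,\beta)}Z|=O(1)$.

Add to $Z$ a complement of $\sigma_{\leq\alpha}Z$ in $\sigma_{\leq\alpha}Y_1$ and a complement of $\sigma_{\geq\beta}Z$ in $\sigma_{\geq\beta}Y_2$. Call the result $Z'$. Lemma~\ref{l:local} (b) applies to $Z'$ with $J=[a_1+\mu,\alpha]$ and $N=a_2-a_1$. It gives $M=\Sigma^NM$ with $\sigma_{J'}M\cong\sigma_{J'}Z'$. In particular $\sigma_IM\mid\sigma_IE$, and the size of one period of $M$ is
\[|\sigma_JY_1|+|\sigma_{(\alpha,\beta)}Z|\leq s+O(1).\]

By Lemma~\ref{l:local} (a), some indecomposable summand $X$ of $M$ spans an interval with at least $2L-O(1)$ elements. Suppose that $X$ is bounded. Then the $\Sigma^{pN}X$ are pairwise non-isomorphic summands of $M$, so $|X|\leq s+O(1)$. Now~\eqref{e:s} gives $2L-O(1)\leq L+O(1)$. This is false for large $s$.
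\end{proof}

\section{Acyclicity}\label{s:acyclic}

In Sections~\ref{ss:split} and~\ref{ss:acyclic}, $\ct$ is connected, is not hereditary, and satisfies $(\mathrm B_n)$.

\subsection{A splitting property}\label{ss:split}

\begin{proposition}\label{p:split}
If $U\to Z\to V\to\Sigma U$ is a triangle with $U\in\ch^-$ and $V\in\ch^+$, then $Z\cong Z^-\oplus Z^+$ with $Z^\pm\in\ch^\pm$.
\end{proposition}
\begin{proof}
The morphism $U\to Z$ is inverted by $\Phi^i$ for $i\ll0$. Restricting it to a suitable $G=\sigma_{>j}U\in\ct$, we get $f:G\to Z$ which is inverted by $\Phi^i$ for $c+2$ consecutive values of $i$. Let $I$ be a finite interval containing these values and all positions within distance $c$ of the support of $G$. Strict morphisms from $G$ to a minimal module $X$ depend only on $\sigma_IX$.

Suppose that the assertion fails. Then $Z$ spans every finite interval. By Lemma~\ref{l:local} (a), a large finite truncation of $Z$ has an indecomposable summand $E$ extending at least $K$ positions beyond $I$ on both sides. Proposition~\ref{p:periodic} gives $M=\Sigma^NM$ with an unbounded indecomposable summand and with $\sigma_IM\mid\sigma_IZ$. We may take $N$ large and divisible by $2n$. After adding to $M$ the translates by $N\Z$ of a complement, we have $\sigma_IM\cong\sigma_IZ$. So $f$ may be viewed as a morphism to $M$.

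Let $Q$ be the cone of the periodic morphism $\bigoplus_p\Sigma^{pN}G\to M$ defined by $f$. In each period, $\Phi^iQ=0$ for $c+1$ consecutive values of $i$. So the minimal form of $Q$ decomposes at these gaps. Let $G'\in\ct$ be the part between one gap and its translate by $N$. The translates of its inclusion form an isomorphism $\bigoplus_p\Sigma^{pN}G'\to Q$.

Hence $M$ is the cone of a morphism $\bigoplus_p\Sigma^{pN-1}G'\to\bigoplus_p\Sigma^{pN}G$ whose restrictions to the summands are translates of each other. Therefore $\bigoplus_{0\leq j<N/n}\Sigma^{jn}M$ is the cone of $\tilde u$ for a morphism $u:\Sigma^{-1}G'\to G$ of $\ct/\Sigma^n$. This contradicts $(\mathrm B_n)$.
\end{proof}

\subsection{Periodic modules are acyclic}\label{ss:acyclic}

\begin{proposition}\label{p:acyclic}
Every indecomposable periodic $M\in\ch$ is acyclic.
\end{proposition}
\begin{proof}
\emph{Step 1: values.} The ring of strict endomorphisms of $M$ is local. Let $\Delta$ be its residue division ring. Let $h$ be an endomorphism of $\sigma_JM$, for a sufficiently long interval $J$. By Lemma~\ref{l:local} (c) and periodicity, $h$ agrees on $[i-c,i+c]$ with an endomorphism $g_i$ of $M$, for each $i\in J$ beyond a fixed distance from the ends of $J$.

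The difference $g_i-g_{i+1}$ induces zero on a nonzero truncation, so it is not invertible. Thus the class of $g_i$ in $\Delta$ is independent of $i$. We call it the \emph{value} of $h$. It is determined by $\Phi^ih$ for any such $i$ with $\Phi^iM\neq0$. The map $\Phi^ih$ is nilpotent if the value is zero, and invertible otherwise. If two modules are identified on $J$ with sums of copies of $M$, then a morphism between them has a value on $J$, which is a matrix over $\Delta$. Values are additive and multiplicative.

\emph{Step 2: one cone.} Suppose that $w:W\to M$ is nonzero, with $W\in\ct$. Let $\iota:M\to M^w$ be the morphism to its cone. It identifies $M$ and $M^w$ far to the left and far to the right of $W$. We claim:
\begin{itemize}
\item[$(*)$] a morphism between objects of $\{M,M^w\}$ has the same value on both sides of $W$, and for a morphism $M^w\to M$ this value is zero.
\end{itemize}
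For $h:M^w\to M$, the endomorphism $h\iota$ kills $w$, so it has value zero. After composing with $\iota$, it remains to treat $h:M\to M^w$. Suppose that its two values differ. Subtracting $\iota g$ for a suitable endomorphism $g$ of $M$, we may assume that the left value is zero and the right one is not.

Starting from $h_0=h$ and $\iota_0=\iota$, homotopy pushouts give morphisms $h_j,\iota_j:M_j\to M_{j+1}$ such that $h_{j+1}\iota_j=\iota_{j+1}h_j$ and each $\iota_j$ has cone $\Sigma W$. For $|i|\gg0$, the $\iota_j$ identify $\Phi^i(h_{m-1}\cdots h_0)$ with $(\Phi^ih)^m$. Let $q=\max_i\dim\Phi^iM$, let $\mr^l=0$, and put $m=ql$.

A composite of $q$ consecutive $h_j$ sends the layers far to the left into the radical. So $h_{m-1}\cdots h_0$ kills these layers, and factors through some $V=\sigma_{>\alpha}M_m\in\ch^+$. The morphism $M\to V$ is inverted by $\Phi^i$ for $i\gg0$, so its fibre lies in $\ch^-$. By Proposition~\ref{p:split}, $M$ lies in $\ch^-$ or in $\ch^+$, which is absurd. This proves $(*)$.

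By Lemma~\ref{l:local} (c), $(*)$ also holds for morphisms between truncations to a sufficiently large interval around $W$.

\emph{Step 3: two cones.} Let $w':W'\to M$ be a translate of $w$ far to the left of $W$. Choose $\alpha$ far to the left of $W'$ and $\beta$ far to the right of $W$. Let $Z$ be the cone of
\[\begin{pmatrix}0&w\\w'&w\end{pmatrix}:W'\oplus W\longrightarrow\sigma_{\leq\beta}M\oplus\sigma_{\geq\alpha}M.\]
The cone of $\sigma_{\leq\beta}M\to Z$ lies in $\ch^+$. So $Z=Z^-\oplus Z^+$ by Proposition~\ref{p:split}. Let $\epsilon\in\End(Z)$ be the projection onto $Z^-$.

The canonical morphism to $Z$ identifies $Z$ with $M$ to the left of $\alpha$, where $\epsilon$ has value $1$, and to the right of $\beta$, where $\epsilon$ has value $0$. It identifies $Z$ with $M\oplus M$ on each of the three stretches between $\alpha$, $W'$, $W$ and $\beta$.

Around $W'$, the module $Z$ is identified with $M\oplus M^{w'}$. Around $W$, it is identified with the cone of $(w,w)^t:W\to M\oplus M$. This cone is $M^w\oplus M$, the first summand corresponding to the diagonal. By $(*)$, $\epsilon$ has the same value $\Xi\in M_2(\Delta)$ on all three stretches, and $\Xi$ preserves the second axis and the diagonal.

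Around $\alpha$, the module $Z$ is identified with $M\oplus\sigma_{\geq\alpha}M$. The components $M\to M$ and $M\to\sigma_{\geq\alpha}M\subseteq M$ of $\epsilon$ are endomorphisms of a long truncation of $M$. To the left of $\alpha$ their values are $1$ and $0$. So the first column of $\Xi$ is $(1,0)^t$, and hence $\Xi=1$.

Around $\beta$, the module $Z$ is identified with $\sigma_{\leq\beta}M\oplus M$. The component $M\to M$ of $\epsilon$ has value $\Xi_{22}=1$ to the left of $\beta$ and value $0$ to the right. This contradicts Step 1. So no nonzero $w$ exists.
\end{proof}

\subsection{Proof of Theorem~\ref{t:stai}}
The `if' part is Keller's theorem. Conversely, assume that $\cd^b(\fmod A)/\Sigma^n$ admits a triangle structure. Then its monomorphisms split, and $(\mathrm B_n)$ holds by Lemma~\ref{l:necessary}. Both properties pass to the blocks of $A$, so we may assume that $\ct$ is connected.

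Suppose that $\ct$ is not hereditary. Propositions~\ref{p:periodic} and~\ref{p:acyclic} give a nonzero acyclic minimal complex $M\cong\Sigma^NM$, and we may take $N$ divisible by $n$. Then $R=\sigma_{\leq0}M$ belongs to $\cd^b(\fmod A)$. All powers of the projection $t:R\to\sigma_{\leq-N}M\cong\Sigma^NR$ are nonzero, as they are nonzero under $\Phi$.

We now argue as in~\cite[Section 3]{Ke05}. Comparing lowest homogeneous components shows that $1+t$ is a monomorphism of the orbit category. A left inverse would have the infinitely many nonzero components $(-t)^j$. This is a contradiction, so $\ct$ is hereditary.

An indecomposable $Y\in\ct$ with hull $[a,b]$ admits nonzero morphisms $\Sigma^{-b}P\to Y\to\Sigma^{-a}P'$, with $P,P'$ indecomposable projective. In a hereditary triangulated category, each indecomposable lies in a shift of the heart, and a nonzero morphism raises the shift by at most one. So $b-a$ is bounded. The minimal projective resolution of a simple module is indecomposable, so it is bounded by Lemma~\ref{l:local} (a). Thus $\cd^b(\fmod A)=\ct$ is hereditary.\qed

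\section{The characterization}\label{s:char}

In Sections~\ref{ss:lattices} and~\ref{ss:equiv}, $\ct$ is connected and not hereditary, and $\ct/\Sigma^n$ admits a triangle structure. Fix an indecomposable $M\cong\Sigma^NM$ in $\ch$, with $N>0$.

\subsection{Lattices}\label{ss:lattices}
The functor $\Hom_A(-,A)$ is a duality between the minimal modules over $A$ and over $A^{op}$, and it reverses positions. Our assumptions hold for $A^{op}$ too. By Proposition~\ref{p:acyclic}, both $M$ and its dual are acyclic. Hence
\begin{equation}\label{e:orth}
\Hom(\ch^-,\thick M)=0=\Hom(\thick M,\ch^+).
\end{equation}

Let $R=\sigma_{\leq0}M$ and $\ct'=\thick(A,R)\subseteq\ch^-$. For $J\in\ch^-$ we have $\Hom(J,R)\cong\Hom(J,\Sigma\sigma_{>0}M)$ by~\eqref{e:orth}. By d\'evissage, the following hold for $J,J'\in\ct'$.
\begin{itemize}
\item[(F1)] $\Hom(J,J')$ is finite-dimensional, and $\|J\|=\dim H^*J$ is finite.
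\item[(F2)] There is no nonzero morphism from $J$ to a translate of $J'$ sufficiently far to the right.
\end{itemize}
So $\ct'$ is Krull--Schmidt. The function $\|\cdot\|$ is additive on sums, subadditive on triangles, and positive on nonzero objects.

By~\eqref{e:orth}, the objects $J$ admitting a triangle $\hat J\to J\to V\to\Sigma\hat J$ with $\hat J\in\thick M$ and $V\in\ch^+$ form a thick subcategory, on which $J\mapsto\hat J$ is a triangle functor. This is a complete resolution in the sense of~\cite{Bu}. The subcategory contains $\ct'$, since $\hat A=0$ and $\hat R=M$. For $J\in\ct'$ we have $\hat J=0$ if and only if $J\in\ct$. We call an indecomposable object of $\ct'$ outside $\ct$ a \emph{lattice}.

\begin{lemma}\label{l:summand}
Let $J\in\ct'$. Every split monomorphism $M_1\to\hat J$ is an isomorphism onto $\hat J_1$ for some decomposition $J=J_1\oplus J_2$. In particular, $\hat J$ is indecomposable if $J$ is a lattice.
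\end{lemma}
\begin{proof}
For $\alpha\ll0$ we have $\sigma_{\leq\alpha}\hat J\cong\sigma_{\leq\alpha}J$. So the projection $M_1\to\sigma_{\leq\alpha}M_1$ factors as $M_1\to J\xrightarrow{q}\sigma_{\leq\alpha}M_1$. Let $Z$ be the cone of $M_1\to J$. The octahedral axiom gives a morphism $Z\to\Sigma\sigma_{>\alpha}M_1$ with the same fibre as $q$, and this fibre lies in $\ch^-$.

By Proposition~\ref{p:split}, $Z=Z^-\oplus Z^+$. The component $Z^-\to\Sigma M_1$ vanishes by~\eqref{e:orth}. So the triangle $M_1\to J\to Z$ is the sum of $0\to Z^-\to Z^-$ and a triangle $M_1\to J_1\to Z^+$.
\end{proof}

\begin{lemma}\label{l:faithful}
If $f:J\to J'$ is a nonzero morphism of lattices, then $\hat f\neq0$.
\end{lemma}
\begin{proof}
Take a counterexample with $\|J\|+\|J'\|$ minimal, and let $C$ be its cone. Then $\hat J'\to\hat C$ is a split monomorphism with cokernel $\Sigma\hat J$. By Lemma~\ref{l:summand}, $C=C_1\oplus C_2$ with both summands nonzero and, in the notation of Lemma~\ref{l:exchange}, with $\hat u_1=0$ and $\hat u_2$ invertible. So $0\neq D_2\in\ct$. Moreover, the triangle $J\to D_1\oplus D_2\to J'$ becomes split after passing to complete resolutions.

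By Lemma~\ref{l:summand} again, $D_1=D'\oplus D''$, where $\hat J$ maps isomorphically onto $\hat D'$ and $\hat D''\cong\hat J'$. Choose lattices $L'\mid D'$ and $L''\mid D''$. The components $L'\to J'$ and $J\to L''$ induce zero on complete resolutions, and they are nonzero by Lemma~\ref{l:exchange}. Since $\|L'\|+\|L''\|<\|J\|+\|J'\|$, one of them is a smaller counterexample.
\end{proof}

\begin{lemma}\label{l:division}
The graded algebra $\Omega=\bigoplus_i\Hom(M,\Sigma^iM)$ has the form $\Delta[z^{\pm1};\theta]$, where $\Delta$ is a finite-dimensional division algebra and $\deg z\neq0$.
\end{lemma}
\begin{proof}
Let $J$ be the lattice summand of $R$, so that $\hat J=M$. Let $J_p\mid\sigma_{\leq pN}M$ be its translate by $pN$ positions to the right. Let $x:M\to\Sigma^iM$ be nonzero. For $p\gg0$, the composite $M\to\Sigma^iM\to\Sigma^iJ$ vanishes on $\sigma_{>pN}M$. So there is $x_p:J_p\to\Sigma^iJ$ with $\hat x_p=x$. Fix such a $p$. By (F2), we can choose $q\gg p$ with
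\[\Hom(J_p,J_q)=0=\Hom(\Sigma^iJ,\Sigma J_q).\]

Suppose that $x$ is not invertible. Then the cone $C$ of $x_q$ has $\hat C\neq0$, and is indecomposable by Lemma~\ref{l:exchange}. The composite $J_p\to\Sigma^iJ\to C$ vanishes by Lemma~\ref{l:faithful}. So $x_p$ factors through $J_q$ and is zero, a contradiction.

Thus $\Omega$ is a graded division algebra. It has a nonzero element of degree $N$. Its degree zero part $\End(M)\cong\Hom(M,R)$ is finite-dimensional: being a division algebra, it acts faithfully on any nonzero $\Phi^jM$. The assertion follows.
\end{proof}

It follows that each object of $\thick M$ is a sum of shifts of $M$. So each lattice has a shift $J$ with $\hat J\cong M$. Also, every nonzero morphism of lattices has its cone in $\ct$.

\begin{lemma}\label{l:generate}
The cones of the nonzero morphisms of lattices generate $\ct$ as a thick subcategory.
\end{lemma}
\begin{proof}
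Let $\ct_0$ be the subcategory they generate. It is nonzero: in the preceding proof take $x=1$ and $p$ so large that $\Hom(J,J_p)=0$, so that $x_p$ is not invertible.

We claim that $\Hom(J,X)=0$ for every lattice $J$ and every indecomposable $X\in\ct\setminus\ct_0$. Take a nonzero $f:J\to X$ with $\|J\|+\|X\|$ minimal. Its cone is $C_1\oplus C_2$, with $C_1$ a lattice and $C_2\in\ct$, and $v_1:C_1\to\Sigma J$ is nonzero. Since $X\notin\ct_0$, we have $C_2\neq0$.

In Lemma~\ref{l:exchange}, $D_2$ is the fibre of $v_1$, so $0\neq D_2\in\ct_0$. Moreover $D_1=J'\oplus X'$, with $J'$ a lattice and $X'\in\ct$. By the octahedral axiom, $X$ is an extension of $X'\oplus D_2$ and the cone of the nonzero component $J\to J'$. So $X'$ has an indecomposable summand $X''\notin\ct_0$. The components $J'\to X$ and $J\to X''$ are nonzero, and $\|J'\|+\|X''\|<\|J\|+\|X\|$. This contradicts minimality.

The same argument in the opposite category gives $\Hom(X,J)=0$. So each indecomposable of $\ct$ lies in $\ct_0$ or is orthogonal to $\ct_0$ on both sides. As $\ct$ is connected, $\ct=\ct_0$.
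\end{proof}

\subsection{An equivalence}\label{ss:equiv}

\begin{proposition}\label{p:equiv}
If $k$ is perfect, then $\ct$ is triangle equivalent to a graded tube.
\end{proposition}
\begin{proof}
Finitely many of the cones in Lemma~\ref{l:generate} generate $A$. So there are lattices $J_1,\dots,J_r$, pairwise non-isomorphic up to shift, such that the cones of the nonzero morphisms between their shifts generate $\ct$. Shift them and fix isomorphisms $\hat J_i\cong M$. By Lemma~\ref{l:faithful}, $H_{ij}=\bigoplus_p\Hom(J_i,\Sigma^pJ_j)$ is a graded subspace of $\Omega$.

Let $0\neq x\in\Omega$ have degree $p$. Apply Lemma~\ref{l:summand} to $(1,x)^t:M\to\hat J_i\oplus\Sigma^p\hat J_j$. We obtain an indecomposable summand of $J_i\oplus\Sigma^pJ_j$, and one of the two components of its inclusion is invertible. Hence
\begin{equation}\label{e:val}
x\in H_{ij}\quad\text{or}\quad x^{-1}\in H_{ji}.
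\end{equation}
A subalgebra of $\Delta$ is closed under inverses, so $\Delta\subseteq H_{ii}$. Replacing $z$ by $z^{-1}$ if necessary, assume that $\Sigma^{\deg z}$ translates to the left. Then (F2) and~\eqref{e:val} give $H_{ii}=\Delta[z;\theta]$ and $H_{ij}=z^{m_{ij}}\Delta[z;\theta]$, for integers satisfying $m_{il}\leq m_{ij}+m_{jl}$.

For $i\neq j$ we have $m_{ij}+m_{ji}>0$, since $J_j$ is not a shift of $J_i$. Applying~\eqref{e:val} to $z^{m_{ij}-1}$ gives $m_{ij}+m_{ji}=1$. After shifting the $J_i$ by multiples of $\deg z$, we may assume that all $m_{1i}=0$. Then all $m_{ij}$ lie in $\{0,1\}$, and the relation $m_{ij}=0$ is a total order. So, after renumbering, the graded endomorphism algebra of $\bigoplus_iJ_i$ is the algebra $\Gamma$ of~\eqref{e:gamma}.

Since $k$ is perfect, $\Delta^r$ is separable. So the tensor algebra $\Gamma$ has projective dimension at most one as a graded bimodule. By Kadeishvili's criterion~\cite{Ka}, a dg algebra is formal if its cohomology has $HH^{q,2-q}=0$ for all $q\geq3$. Hence the dg endomorphism algebra of $\bigoplus_iJ_i$ is formal. By~\cite{Ke94}, there is a triangle equivalence $\thick(J_1,\dots,J_r)\simeq\per(\Gamma)$ taking the $J_i$ to the indecomposable projectives.

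The cones of the nonzero morphisms between shifts of these projectives have finite-dimensional cohomology, and they include the simple modules. So $\ct$ corresponds to $\cd_{fd}(\Gamma)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Clearly (b) implies (a), and (a) implies (c) by Proposition~\ref{p:equiv}.

Assume (c), and let $n\geq1$. By Keller's theorem or Proposition~\ref{p:tube}, $\ct/\Sigma^n$ admits a triangle structure. So $(\mathrm B_n)$ holds by Lemma~\ref{l:necessary}. The cone of any $\tilde u$ is then an $n$-periodic minimal module whose indecomposable summands are bounded. It therefore has the form $\bigoplus_p\Sigma^{np}Z$ with $Z\in\ct$, and Lemma~\ref{l:keller} gives (b).\qed

\end{document}
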